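\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant subspaces of the holomorphic discrete series]{On the invariant subspaces of the holomorphic discrete series over a local function field}
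\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a local field of characteristic $p>0$ and let $\Omega\subseteq\bP^{r-1}$ be the Drinfeld upper half space over $F$, where $r\geq 2$. Let $H_k$ be the space of rigid analytic functions of weight $k$ on $\Omega$. In this paper, we determine all closed $\GL_r(F)$-stable subspaces of $H_k$: they correspond bijectively to the lower subsets of an explicit ordered set of $p$-adic carry patterns. In particular, $H_k$ is topologically irreducible if $(r,k)=(2,1)$, and is multiplicity free of infinite length otherwise. For an arbitrary homogeneous vector bundle, we show that a closed stable space of sections on $\Omega$ is generated by the Laurent polynomials it contains, and we characterize the spaces of Laurent polynomials which occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local field of characteristic $p>0$, let $E$ be a complete valued field extending $F$ and let $\bC$ be the completion of an algebraic closure of $E$. Let $r\geq 2$ be an integer, let $G=\GL_r(F)$ and let $B\subseteq G$ be the subgroup of upper triangular matrices. Let $\tilde{\Omega}$ be the rigid analytic variety over $E$ whose $\bC$-valued points are the $x=(x_1,\ldots,x_r)\in\bC^r$ with $F$-linearly independent coordinates. Its image $\Omega$ in $\bP^{r-1}$ is the Drinfeld upper half space.

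Let $\cO$ be the Fr\'echet algebra of rigid analytic functions on $\tilde{\Omega}$, on which $g=(g_{ij})\in G$ acts by $gx_j=\sum_i g_{ij}x_i$. For any $k\in\bZ$, let
\[
H_k=\{f\in\cO\mid f(tx)=t^{-k}f(x)\text{ for all }t\in\bC^\times\}.
\]
This is the space of sections of $\cO_{\bP^{r-1}}(-k)$ on $\Omega$, and it is the space in which Drinfeld modular forms of rank $r$ and weight $k$ live. More generally, any $\GL_r$-equivariant vector bundle $\cE$ on $\bP^{r-1}$ gives a representation $H^0(\Omega,\cE)$ of $G$. These representations form the holomorphic discrete series \cite{Sch}. A basic problem is to find their closed stable subspaces and their topologically irreducible subquotients.

Over a finite extension of $\bQ_p$, this problem goes back to Morita and Murase \cite{MM,Mo} for $r=2$. In higher rank, Schneider--Teitelbaum \cite{ST} for the canonical bundle and Orlik \cite{Or} for any $\cE$ constructed a finite filtration on $H^0(\Omega,\cE)$. The irreducibility theorem of Orlik--Strauch \cite{OS} refines it to a finite composition series.

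Much less is known in characteristic $p$. The relation with harmonic cocycles was studied by Teitelbaum \cite{Tei} for $r=2$ and by Gr\"af \cite{Gr} for $r=3$. The closest work to ours is that of Linden, who extended Orlik's filtration \cite{Li1} and the functors of Orlik--Strauch \cite{Li2} to this setting. He also pointed out two obstacles to following the $p$-adic arguments further: no substitute is known for the theory of coadmissible modules over Fr\'echet--Stein algebras, and the local cohomology modules which describe the graded pieces are finitely generated only in exceptional cases. We are not aware of any determination of the closed stable subspaces in the literature, even for $r=2$. We give one here for every $r$.

The statement needs some more notation. Let $\cL=E[x_1^{\pm1},\ldots,x_r^{\pm1}]\subseteq\cO$. For any $a\in\bZ^r$, write $x^a=x_1^{a_1}\cdots x_r^{a_r}$ and define
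\[
c(a)=(c_n(a))_{n\geq0},\qquad c_n(a)=-\sum_{i=1}^r\left\lfloor\frac{a_i}{p^n}\right\rfloor.
\]
Then $x^a$ has weight $k=c_0(a)$, and $c_n(a)-\lceil k/p^n\rceil$ is the carry into the $n$th digit when $a_1,\ldots,a_r$ are added in $\bZ_p$. We call $c(a)$ the carry pattern of $a$. Let $\cP_k$ be the set of eventually constant sequences of integers $c=(c_n)_{n\geq0}$ satisfying
\[
c_0=k,\qquad 0\leq pc_{n+1}-c_n\leq r(p-1)\quad\text{for all }n\geq0,
\]
ordered termwise. A subset $S\subseteq\cP_k$ is called a lower subset if $c'\leq c\in S$ implies $c'\in S$. For such $S$, let $H_k(S)$ be the closed linear span of
\[
\{gx^a\mid g\in G,\ a\in\bZ^r,\ c(a)\in S\}.
\]
For any $c\in\cP_k$, put
\[
J(c)=H_k(\{c'\mid c'\leq c\})/H_k(\{c'\mid c'<c\}).
\]

We prove the following.

\begin{thm}\label{ThmMain}
\begin{enumerate}
\item\label{MainGeneral}(Theorems \ref{ThmBorel} and \ref{ThmLattice}) Let $V$ be a finite dimensional algebraic representation of $\GL_r$ over $E$. Any closed $B$-stable subspace $W\subseteq\cO\otimes V$ is the closed span of the $B$-translates of $W\cap(\cL\otimes V)$. Moreover, the map $W\mapsto W\cap(\cL\otimes V)$ is an isomorphism from the lattice of closed $G$-stable subspaces of $\cO\otimes V$ to the lattice of subspaces of $\cL\otimes V$ which are stable under the operators $\Theta_{\nu,\alpha}$ of \eqref{EqnTheta}.
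\item\label{MainLattice}(Theorem \ref{ThmCarry}) The map $S\mapsto H_k(S)$ is an isomorphism from the lattice of lower subsets of $\cP_k$ to the lattice of closed $G$-stable subspaces of $H_k$.
\item(Theorem \ref{ThmJH}) The representations $J(c)$ are topologically irreducible, and any topologically irreducible subquotient of $H_k$ is topologically isomorphic to $J(c)$ for a unique $c\in\cP_k$.
\item(Corollary \ref{CorLength}) The representation $H_k$ is topologically irreducible if $(r,k)=(2,1)$, and has infinite length otherwise. If $r\geq3$, then it has $2^{\aleph_0}$ closed $G$-stable subspaces.
\end{enumerate}
\end{thm}

Here a subquotient is a quotient of two closed $G$-stable subspaces. Every $H^0(\Omega,\cE)$ is a closed $G$-stable subspace of some $\cO\otimes V$, so (\ref{MainGeneral}) applies to the whole holomorphic discrete series (Corollary \ref{CorBundle}). The operators $\Theta_{\nu,\alpha}$ are built from multinomial coefficients and do not depend on $F$. The assertion (\ref{MainLattice}) extends to rigid analytic functions the description of the submodules of a symmetric power due to Doty \cite{Do1,Do2} (see also \cite{Kr,Ko}). Carry patterns come from that work, and we use Doty's theorem in the combinatorial part of the proof.

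We now sketch the argument for (\ref{MainGeneral}). We single out the variable $z=x_r$ and use only the substitutions $z\mapsto tz+b$, where $t\in F^\times$ and $b$ lies in $N=Fx_1+\cdots+Fx_{r-1}$. Any compact open subset of $N$ defines a Laurent expansion in $z$. The main step is to show that each term of the expansion of any $f\in W$ lies in $W$ (Proposition \ref{PropKey}). For a power $P$ of $p$, the projection onto a class of degrees modulo $P$ preserves $W$. It is an integral operator whose kernel is, up to a monomial, the $P$th power of the Cauchy kernel $z/(z-\zeta)$. Modulo small elements, the Cauchy kernel is a function on a finite $p$-group, namely a subquotient of $N$. Since the group ring of such a group over $\bF_p$ is local, the locally constant functions $N\to\bF_p$ with compact support form an absolutely simple module under our substitutions. Hence some $\bF_p$-linear combination of substitutions turns the Cauchy kernel into any prescribed characteristic function, up to an error of absolute value less than one. Taking $P$th powers makes the error tend to zero. No distribution algebra is needed.

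The paper is arranged in the following way. In \S\ref{SecRes}, we define the residue operators and prove the estimates we need. In \S\ref{SecStab}, we show that these operators preserve closed stable subspaces. In \S\ref{SecLaurent}, we deduce Theorem \ref{ThmMain} (\ref{MainGeneral}). In \S\ref{SecCarry}, we specialize to $H_k$ and prove the remaining assertions.

\section{Residue operators and Cauchy estimates}\label{SecRes}

In this section and the next two, we allow any $r\geq1$ in order to argue by induction. We write $\cO_r$ and $B_r$ for $\cO$ and $B$ when $r$ matters, and put $\cO_0=E$ and $B_0=\{1\}$. The letters $\rho$, $\rho'$ and $\sigma$ denote elements of $|F^\times|$ larger than one, and $P$ denotes a power of $p$.

For any $F$-linear form $\ell$ in $x_1,\ldots,x_r$, let $|\ell|$ be the maximum of the absolute values of its coefficients. Let
\[
X_{r,\rho}=\{x\in\bC^r\mid\rho^{-1}|\ell|\leq|\ell(x)|\leq\rho|\ell|\text{ for all }\ell\}.
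\]
Since $F$ is locally compact, finitely many $\ell$ suffice, and $X_{r,\rho}$ is a Laurent domain in a polydisc. These affinoids form an admissible covering of $\tilde{\Omega}$ (cf.~\cite[\S1]{SS}). Thus their supremum norms define the topology of $\cO$, and the $E$-algebra $\cR$ generated by the $x_i$ and the $1/\ell$ for $\ell\neq0$ is dense in $\cO$.

Write $x=(x',z)$ with $z=x_r$, and let $N=Fx_1+\cdots+Fx_{r-1}$. Let $\|\cdot\|_\rho$ be the supremum norm on
\[
Y_\rho=\{(x',z)\mid x'\in X_{r-1,\rho},\ |z|\leq\rho,\ |z-b(x')|\geq\rho^{-1}\text{ for all }b\in N\}.
\]
Since $X_{r,\rho}\subseteq Y_\rho\subseteq X_{r,\rho^3}$, these norms also define the topology of $\cO$. Let $D^{(j)}$ be the $j$th Hasse derivative in $z$, so that $D^{(j)}z^n=\binom{n}{j}z^{n-j}$. Each fiber of $Y_\rho$ over $X_{r-1,\rho}$ is a union of open discs of radius $\rho^{-1}$. Hence
\begin{equation}\label{EqnHasse}
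\|D^{(j)}f\|_\rho\leq\rho^j\|f\|_\rho\quad\text{for any }f\in\cO.
\end{equation}

For any $b\in N$ and $t\in F^\times$, let $\tau_b$ and $\delta_t$ be the elements of $B$ which fix $x_1,\ldots,x_{r-1}$ and satisfy
\[
\tau_bz=z-b,\qquad\delta_tz=tz.
\]
Then $\delta_t^{-1}\tau_b\delta_t=\tau_{tb}$.

Let $V$ be a finite dimensional algebraic representation of $B$ over $E$ and let $M=\cO\otimes V$ with the diagonal action. Twisting $V$ by a power of the determinant does not change the stable subspaces of $M$. Thus we may and do assume
\[
V=\bigoplus_{i=0}^hV_i,\qquad\delta_t=t^i\text{ on }V_i.
\]
We extend $\|\cdot\|_\rho$ to $M$ by choosing a basis of each $V_i$. For any $m\in\bZ$, let
\[
M_m=\bigoplus_{i=0}^h\cO_{r-1}z^{m-i}\otimes V_i.
\]
We say that its elements have degree $m$. They involve only negative powers of $z$ if $m<0$, and they are polynomials in $z$ if $m\geq h$.

For $s\in F$, the element $\tau_{sb}$ acts on $V$ as $\sum_{l=0}^hs^lq_l(b)$, where $q_0(b)=1$ and $q_l(b)V_i\subseteq V_{i-l}$. Define continuous operators on $M$ by
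\[
\partial_b^{(l)}=\sum_{j=0}^l(-b)^jD^{(j)}\otimes q_{l-j}(b),\qquad
e_{m,P}=z^{m-i+P}D^{(P-1)}z^{i-m-1}\ \text{ on }\cO\otimes V_i,
\]
where $q_l(b)=0$ for $l>h$. Then $\partial_b^{(l)}M_m\subseteq M_{m-l}$. The operator $e_{m,P}$ acts on $M_n$ by $\binom{n-m-1}{P-1}$, which is $1$ if $n\equiv m\bmod P$ and $0$ otherwise. It commutes with multiplication by the $P$th power of any element of $\cO$. By (\ref{EqnHasse}), we have
\begin{equation}\label{EqnProjBound}
\|e_{m,P}f\|_\rho\leq C\rho^{2P}\|f\|_\rho
\end{equation}
with a constant $C$ independent of $P$ and $f$.

For any closed subspace $W\subseteq M$, let $Q_\rho$ be the separated completion of $M/W$ with respect to the seminorm induced by $\|\cdot\|_\rho$. An element of $M$ lies in $W$ if and only if it vanishes in every $Q_\rho$.

\begin{lem}\label{LemDiffStable}
Let $W\subseteq M$ be a closed $B$-stable subspace. Then $W$ is stable under all $\partial_b^{(l)}$ and $e_{m,P}$.
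\end{lem}
\begin{proof}
Take any $f\in W$. By (\ref{EqnHasse}), the elements $\tau_{sb}f$ and $(1+s)^{-m-1}\delta_{1+s}f$ of $W$ are given by Taylor series in $s$ which converge for $\|\cdot\|_\rho$ when $s\in F$ is small. The coefficient of $s^l$ in the former is $\partial_b^{(l)}f$, and that of $s^{P-1}$ in the latter is $e_{m,P}f$. Both series vanish identically in the Banach space $Q_\rho$, and hence so do their coefficients.
\end{proof}

Fix $x'\in X_{r-1,\rho}$ and $\sigma\geq\rho$. The fiber of $Y_\sigma$ over $x'$ is the complement in $\bP^1(\bC)$ of finitely many disjoint open discs, which we call holes. One of them is $\{|\zeta|>\sigma\}\cup\{\infty\}$, and the others have radius $\sigma^{-1}$ and centers of the form $b(x')$ with $b\in N$. For a hole $\Delta$ and $\psi\in\bC(\zeta)$, let $|\psi|_\Delta$ be the Gauss norm of $\psi$ on the boundary circle of $\Delta$, that is, its absolute value on all but finitely many residue classes of this circle. Cauchy's inequality gives
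\begin{equation}\label{EqnCauchy}
\Bigl|\sum_{\xi\in\Delta}\Res_{\zeta=\xi}f(x',\zeta)\psi(\zeta)d\zeta\Bigr|\leq\sigma\|f\|_\sigma|\psi|_\Delta\quad\text{for any }f\in\cR.
\end{equation}

For any compact open subset $K\subseteq N$ and $f\in\cR$, let
\[
\res_K(f)=\sum_{b\in K}\Res_{z=b}f\,dz\in\cO_{r-1}.
\]
If $\sigma$ is large in terms of $K$ and $\rho$, then for any $x'\in X_{r-1,\rho}$, a hole which contains $b(x')$ for some $b\in K$ contains neither $\infty$ nor $b'(x')$ for any $b'\in N\setminus K$. Then (\ref{EqnCauchy}) yields $\|\res_K(f)\|_\rho\leq\sigma\|f\|_\sigma$. Hence $\res_K$ extends to a continuous $\cO_{r-1}$-linear map $\cO\to\cO_{r-1}$, which we apply to $M$ coordinatewise. We define the residue operator $R_m(K):M\to M_m$ by
\[
R_m(K)f=z^{m-i}\res_K(z^{i-m-1}f)\quad\text{for }f\in\cO\otimes V_i.
\]
It is continuous, and it is finitely additive in $K$.

\begin{lem}\label{LemResidue}
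\begin{enumerate}
\item\label{ResRational} Let $f\in M$ be a polynomial in $z$ and finitely many $1/(z-b)$ with coefficients in $\cO_{r-1}\otimes V$. If $K$ contains $0$ and all poles of $f$ in $N$, then $R_m(K)f$ is the term of degree $m$ in the expansion of $f$ at $z=\infty$. If $K$ contains no pole of $f$, then $R_m(K)f$ is a polynomial in $z$, and in particular it is zero for $m<0$.
\item\label{ResDilation} $R_m(tK)\delta_t^{-1}=t^{-m}R_m(K)$ for any $t\in F^\times$.
\item\label{ResDerivative} $\partial_b^{(l)}R_m(K)=R_{m-l}(K)\partial_b^{(l)}$ for any $b\in N$ and $l\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The assertion (\ref{ResRational}) follows from the definition and the residue theorem. By continuity, it is enough to check the others on $\cR\otimes V$. There (\ref{ResDilation}) is a change of variable. For (\ref{ResDerivative}), recall that $\Res(\psi D^{(j)}f\,dz)=(-1)^j\Res(fD^{(j)}\psi\,dz)$ for any Laurent series $f$ and $\psi$. Since $(-1)^j\binom{j-n-1}{j}=\binom{n}{j}$, any $f\in\cR$ satisfies
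\[
z^{n-j}\res_K(z^{j-n-1}D^{(j)}f)=D^{(j)}\bigl(z^n\res_K(z^{-n-1}f)\bigr).
\]
Now (\ref{ResDerivative}) follows from $q_{l-j}(b)V_i\subseteq V_{i-l+j}$.
\end{proof}

A $\rho$-partition is a pair $(U,\Lambda)$ of a compact open subgroup $U\subseteq N$ and a finite subset $\Lambda\subseteq N$ of elements distinct modulo $U$, satisfying
\[
U\subseteq\{b\in N\mid|b|\leq\rho^{-5}\},\qquad\Lambda+U\supseteq\{b\in N\mid|b|\leq\rho^3\}.
\]
For any $y\in N$, let
\[
\kappa_y=\frac{z}{z-y}\in\cO.
\]
From $\kappa_y-\kappa_{y'}=z(y-y')/((z-y)(z-y'))$ and the definition of $Y_\rho$, we see that
\begin{equation}\label{EqnKappa}
\|\kappa_y-\kappa_{y'}\|_\rho\leq\rho^{-1}\ \text{ if }|y-y'|\leq\rho^{-5},\qquad\|\kappa_y\|_\rho\leq\rho^{-1}\ \text{ if }|y|>\rho^3.
\end{equation}

\begin{lem}\label{LemEstimate}
Let $(U,\Lambda)$ be a $\rho$-partition and let $K=\Lambda+U$.
\begin{enumerate}
\item\label{EstML} For any $f\in M$, $y\in\Lambda$ and $j\geq0$, put
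\[
f_{y,j}=\res_{y+U}((z-y)^jf),\qquad f_{\infty,j}=\res_K(z^{-j-1}f).
\]
There exists $\sigma$, independent of $f$ and $j$, such that $\|f_{y,j}\|_\rho$ and $\|f_{\infty,j}\|_\rho$ are at most $\sigma\rho^{-2j}\|f\|_\sigma$. Moreover, with respect to $\|\cdot\|_\rho$ we have
\[
f=\sum_{y\in\Lambda}\sum_{j\geq0}f_{y,j}(z-y)^{-j-1}+\sum_{j\geq0}f_{\infty,j}z^j.
\]
\item\label{EstFrob} For any $f\in M$ and $m\in\bZ$, we have
\[
\Bigl\|e_{m,P}f-\sum_{y\in\Lambda}\kappa_y^PR_m(y+U)f\Bigr\|_\rho=O(\rho^{-P})\quad\text{as }P\to\infty.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Working coordinatewise and shifting $m$, we may assume $V=E$. All bounds below are multiples of $\|f\|_\sigma$, so we may also assume $f\in\cR$.

Choose $\sigma\geq\rho^4$ such that for any $x'\in X_{r-1,\rho}$, we have $|b(x')|<\sigma$ for $b\in K$ and $|b(x')|>\sigma^{-1}$ for $b\in N\setminus U$. Fix $(x',z)\in Y_\rho$ and omit $x'$ from the notation. We say that a hole is of type $y\in\Lambda$ if it meets $y+U$, and of type $\infty$ if it does not meet $K$. Every hole has exactly one type, and a hole of type $y$ meets $N\cup\{\infty\}$ only inside $y+U$. On the boundary of a hole we have
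\[
|\zeta-y|\leq\rho^{-4}\ \text{ for type }y,\qquad|\zeta|>\rho^2\ \text{ for type }\infty.
\]
In both cases $|z-\zeta|\geq\rho^{-1}$. By the residue theorem, $-f_{\infty,j}$ is the sum of the residues of $\zeta^{-j-1}f(\zeta)d\zeta$ in the holes of type $\infty$. Thus (\ref{EqnCauchy}) gives the bounds in (\ref{EstML}).

The residue theorem also shows that $f(z)$ is the sum of the residues of $f(\zeta)d\zeta/(z-\zeta)$ in all holes. We expand $1/(z-\zeta)$ as a finite geometric series with remainder, using the ratio $(\zeta-y)/(z-y)$ for type $y$ and $z/\zeta$ for type $\infty$. These ratios have absolute value at most $\rho^{-1}$ on the boundaries. By (\ref{EqnCauchy}), the remainder after $n$ terms contributes at most $\sigma\rho^{1-n}\|f\|_\sigma$. This proves (\ref{EstML}).

For (\ref{EstFrob}), consider the differential form
\[
z^mf(\zeta)\zeta^{-m-1}\Bigl(\frac{z}{z-\zeta}\Bigr)^Pd\zeta.
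\]
Since $(z-\zeta)^P=-(\zeta-z)^P$, its residue at $\zeta=z$ is $-(e_{m,P}f)(z)$. Hence the sum of its residues in all holes is $(e_{m,P}f)(z)$. If we replace $z/(z-\zeta)$ by $z/(z-y)$ in the holes of type $y$ and by $0$ in the holes of type $\infty$, then this sum becomes $\sum_y\kappa_y^PR_m(y+U)f$. On each boundary, the replacement changes $z/(z-\zeta)$ by at most $\rho^{-1}$. Since the characteristic is $p$, it changes the $P$th power by at most $\rho^{-P}$. By (\ref{EqnCauchy}), the total error is at most $\rho^{|m|}\sigma^{|m|+2}\rho^{-P}\|f\|_\sigma$.
\end{proof}

\section{Stability under the residue operators}\label{SecStab}

In this section, we fix a closed $B$-stable subspace $W\subseteq M$ and show that it is stable under all $R_m(K)$.

Let $\Aff=N\rtimes F^\times$, where $\gamma=(b,t)$ acts on $N$ by $\gamma y=ty+b$. For any subset $K\subseteq N$, we denote its characteristic function by $\one_K$. The simplicity statement in the proof of the following lemma is familiar from the mod $p$ principal series (see \cite{Vi,Pa}), and we include the short argument.

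\begin{lem}\label{LemDensity}
Let $N_2\subseteq N_1$ be compact open subgroups of $N$ and let $K\subseteq N$ be a compact open subset. Then there exists $\sum_\gamma u_\gamma\gamma\in\bF_p[\Aff]$ with the following property. For any function $\varphi$ from $N$ to an $\bF_p$-vector space which is $N_2$-invariant and vanishes outside $N_1$, we have
\[
\sum_\gamma u_\gamma\varphi(\gamma y)=\one_K(y)\varphi(0)\quad\text{for all }y\in N.
\]
\end{lem}
\begin{proof}
Let $\mathcal{S}$ be the $\bF_p[\Aff]$-module of locally constant functions $N\to\bF_p$ with compact support. For any ball $N'$ centered at $0$, it is generated by $\one_{N'}$. For balls $N''\subseteq N'$ centered at $0$, the $N''$-invariant functions supported in $N'$ form a free module of rank one over $\bF_p[N'/N'']$. This is the group ring of a finite commutative $p$-group, so it is a local ring whose socle is its one dimensional fixed part (cf.~\cite[Lemma 3.1]{Ha}). Hence any nonzero submodule of $\mathcal{S}$ contains some $\one_{N'}$, and $\mathcal{S}$ is simple.

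Let $\theta$ be an endomorphism of $\mathcal{S}$. Fix a ball $N''$ as above, and choose $N'\supseteq N''$ containing the support of the $N''$-invariant function $\theta(\one_{N''})$. Summing its translates over $N'/N''$, we see that $\theta(\one_{N'})$ is a multiple of $\one_{N'}$. Thus $\theta$ is a scalar.

By the Jacobson density theorem, any linear map from a finite dimensional subspace of $\mathcal{S}$ to $\mathcal{S}$ is induced by an element of $\bF_p[\Aff]$. Applying this to $\varphi\mapsto\varphi(0)\one_K$, we obtain the lemma for $\bF_p$-valued functions. The general case follows by writing $\varphi=\sum_{b\in N_1/N_2}\one_{b+N_2}\varphi(b)$.
\end{proof}

Once $m\in\bZ$ is fixed, for any $\gamma=(b,t)\in\Aff$ we put
\[
[\gamma]=t^m\tau_b\delta_t^{-1}.
\]
This is a continuous operator on $M$ which preserves $W$. For any $w\in M_m$ and $y\in N$, we have
\begin{equation}\label{EqnGamma}
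[\gamma]\tau_yw=\tau_{\gamma y}w,\qquad[\gamma](\kappa_y^Pw)=(z-\gamma y)^{-P}\tau_b(z^Pw).
\end{equation}

\begin{lem}\label{LemNegative}
For any $m<0$ and any compact open subset $K\subseteq N$, we have $R_m(K)W\subseteq W$.
\end{lem}
\begin{proof}
Let $w\in M_m$ and $P\geq h-m$. Then $z^Pw$ is a polynomial in $z$, and $\tau_b(z^Pw)-z^Pw$ is a sum of terms whose degrees $n$ satisfy $0\leq n<P+m$. Since $m<0$, none of these degrees is congruent to $m$ modulo $P$. By (\ref{EqnGamma}), we obtain
\begin{equation}\label{EqnMoveKernel}
e_{m,P}[\gamma](\kappa_y^Pw)=\kappa_{\gamma y}^Pw.
\end{equation}

Fix $f\in W$ and $\rho$. Let $\sum_\gamma u_\gamma\gamma$ be as in Lemma \ref{LemDensity}, where $N_1$ and $N_2$ are the balls $|b|\leq\rho^3$ and $|b|\leq\rho^{-5}$. For any $x\in Y_\rho$, consider $y\mapsto\kappa_y(x)$ as a function with values in $\bC/\{\xi\mid|\xi|\leq\rho^{-1}\}$. By (\ref{EqnKappa}), the lemma applies to it. Since $\kappa_0=1$, this gives $\|\sum_\gamma u_\gamma\kappa_{\gamma y}-\one_K(y)\|_\rho\leq\rho^{-1}$. As $u_\gamma\in\bF_p$, taking $P$th powers yields
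\begin{equation}\label{EqnAmplify}
\Bigl\|\sum_\gamma u_\gamma\kappa_{\gamma y}^P-\one_K(y)\Bigr\|_\rho\leq\rho^{-P}\quad\text{for all }y\in N.
\end{equation}

Write $u=\sum_\gamma u_\gamma[\gamma]$. Choose $\rho'\geq\rho^3$ such that $u$ is bounded from $\|\cdot\|_{\rho'}$ to $\|\cdot\|_\rho$, and a $\rho'$-partition $(U,\Lambda)$ such that $K$ is a union of cosets $y+U$ with $y\in\Lambda$. Put $w_y=R_m(y+U)f$. By Lemma \ref{LemEstimate} (\ref{EstFrob}), we have
\[
e_{m,P}f=\sum_{y\in\Lambda}\kappa_y^Pw_y+\varepsilon_P,\qquad\|\varepsilon_P\|_{\rho'}=O(\rho^{-3P}).
\]
Then (\ref{EqnMoveKernel}) gives
\[
e_{m,P}\,u\,e_{m,P}f=\sum_{y\in\Lambda}\Bigl(\sum_\gamma u_\gamma\kappa_{\gamma y}^P\Bigr)w_y+e_{m,P}\,u\,\varepsilon_P.
\]
The left-hand side lies in $W$ by Lemma \ref{LemDiffStable}. By (\ref{EqnAmplify}) and (\ref{EqnProjBound}), the right-hand side converges for $\|\cdot\|_\rho$ to $\sum_y\one_K(y)w_y=R_m(K)f$ as $P\to\infty$. Hence $R_m(K)f$ vanishes in $Q_\rho$. Since $\rho$ is arbitrary, it lies in $W$.
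\end{proof}

The identity (\ref{EqnMoveKernel}) fails in general for $m\geq0$. We treat these degrees by induction, using the following relation.

\begin{lem}\label{LemRelation}
Let $m\geq0$. Suppose that $R_n(K)W\subseteq W$ for all $n<m$ and all compact open subsets $K\subseteq N$. Then for any $f\in W$ and any $\rho$-partition $(U,\Lambda)$, we have
\[
\sum_{y\in\Lambda}\tau_yR_m(y+U)f=0\quad\text{in }Q_\rho.
\]
\end{lem}
\begin{proof}
By the assumption, Lemma \ref{LemDiffStable} and Lemma \ref{LemResidue} (\ref{ResDerivative}), we have
\begin{equation}\label{EqnLower}
\partial_b^{(l)}R_m(K)W\subseteq W\quad\text{for all }l\geq1,\ b\in N\text{ and }K.
\end{equation}
Define a linear map $\Pi:M\to Q_\rho$ by
\[
\Pi(\phi)=\phi-\sum_{y\in\Lambda}\sum_{n<0}\tau_yR_n(U)\tau_{-y}\phi.
\]
The summand for $(y,n)$ is obtained by applying endomorphisms of $V$, independent of $n$, to the terms $\phi_{y,j}(z-y)^{-j-1}$ with $j=i-n-1$ and $0\leq i\leq h$, and adding the results. By Lemma \ref{LemEstimate} (\ref{EstML}), the series converges and $\Pi$ is bounded for some norm $\|\cdot\|_\sigma$. By Lemma \ref{LemNegative}, we have $\Pi(W)=0$.

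Choose a $\sigma$-partition $(U',\Lambda')$ with $U'\subseteq U$ and $\Lambda'+U'\supseteq\Lambda+U$. Put $w_{y'}=R_m(y'+U')f$ for $y'\in\Lambda'$. Since $e_{m,P}f\in W$, Lemma \ref{LemEstimate} (\ref{EstFrob}) implies
\begin{equation}\label{EqnPiLimit}
\lim_{P\to\infty}\sum_{y'\in\Lambda'}\Pi(\kappa_{y'}^Pw_{y'})=0.
\end{equation}
We compute the summands for $P>\max\{m,h\}$. Then the only possible pole of $\phi=\kappa_{y'}^Pw_{y'}$ in $N$ is $y'$. By Lemma \ref{LemResidue} (\ref{ResRational}), an element $y\in\Lambda$ contributes to $\Pi(\phi)$ only if $y'\in y+U$.

If $y'\notin\Lambda+U$, then $\Pi(\phi)$ is the image of $\phi$, which tends to zero by (\ref{EqnKappa}).

Suppose $y'\in y+U$ with $y\in\Lambda$. By Lemma \ref{LemResidue} (\ref{ResRational}), the series $\sum_nR_n(U)\tau_{-y}\phi$ is the expansion of $\tau_{-y}\phi$ at $z=\infty$. Since $\|(y'-y)/(z-y)\|_\rho<1$, applying $\tau_y$ to its terms gives a series which converges to $\phi$ for $\|\cdot\|_\rho$. At $z=\infty$ we have
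\[
\tau_{-y}\kappa_{y'}^P=1+O(z^{-P}),\qquad\tau_{-y}w_{y'}=\sum_{l\geq0}\partial_{-y}^{(l)}w_{y'}.
\]
As $P>m$, the first factor does not affect the terms of nonnegative degree. Using (\ref{EqnLower}), we obtain
\[
\Pi(\phi)=\tau_y\sum_{l=0}^m\partial_{-y}^{(l)}w_{y'}=\tau_yw_{y'}\quad\text{in }Q_\rho.
\]
The sum of $w_{y'}$ over $y'\in\Lambda'\cap(y+U)$ is $R_m(y+U)f$. Hence the lemma follows from (\ref{EqnPiLimit}).
\end{proof}

\begin{prop}\label{PropKey}
For any $m\in\bZ$ and any compact open subset $K\subseteq N$, we have $R_m(K)W\subseteq W$.
\end{prop}
\begin{proof}
By Lemma \ref{LemNegative} and induction, we may assume that $m\geq0$ and that the proposition holds in all smaller degrees. Let $L\subseteq M_m$ be the sum of the subspaces $R_m(K)W$ over all $K$. Fix $\rho$. We have to show that $L$ vanishes in $Q_\rho$.

For any $b\in N$, define a function
\[
\Psi_b:N\to\Hom_E(L,Q_\rho),\qquad\Psi_b(y)w=\tau_{y+b}w-\tau_yw.
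\]
If $\|b/(z-y)\|_\rho<1$, then the binomial expansion shows that $\sum_{l\geq0}\tau_y\partial_b^{(l)}w$ converges to $\tau_{y+b}w$ for $\|\cdot\|_\rho$, and (\ref{EqnLower}) gives $\Psi_b(y)=0$. This applies for all $y$ if $|b|<\rho^{-2}$, and it applies for any $b$ if $|y|>\rho^2\max\{1,|b|\}$. Therefore every $\Psi_b$ is invariant under the ball $\{y\mid|y|<\rho^{-2}\}$ and has compact support.

Take any $b\in N$, $f\in W$ and $K$. By Lemma \ref{LemDensity}, we can find $\sum_\gamma u_\gamma\gamma\in\bF_p[\Aff]$ satisfying
\[
\sum_\gamma u_\gamma\Psi_b(\gamma y)=\one_K(y)\Psi_b(0)\quad\text{for all }y\in N.
\]
For sufficiently large $\rho'$, the operator $(\tau_b-1)\sum_\gamma u_\gamma[\gamma]$ induces a map $Q_{\rho'}\to Q_\rho$. Choose a $\rho'$-partition $(U,\Lambda)$ such that $K$ is a union of cosets $y+U$ with $y\in\Lambda$, and apply this map to the relation of Lemma \ref{LemRelation}. By (\ref{EqnGamma}), we obtain
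\[
0=\sum_{y\in\Lambda}\sum_\gamma u_\gamma\Psi_b(\gamma y)R_m(y+U)f=\Psi_b(0)R_m(K)f.
\]
Hence $\tau_bw=w$ in $Q_\rho$ for all $b\in N$ and $w\in L$.

Now we apply Lemma \ref{LemRelation} again, this time to $\rho$-partitions. It shows that $R_m(K)W$ vanishes in $Q_\rho$ whenever $K$ contains the ball $|b|\leq\rho^3$. If $K$ merely contains $0$, then $tK$ contains this ball for some $t\in F^\times$, and Lemma \ref{LemResidue} (\ref{ResDilation}) gives the same conclusion. If $0\notin K$, then we choose a compact open neighborhood $K_0$ of $0$ disjoint from $K$ and use $R_m(K)=R_m(K\cup K_0)-R_m(K_0)$.
\end{proof}

\section{Generation by Laurent polynomials}\label{SecLaurent}

\begin{lem}\label{LemOneStep}
Any closed $B$-stable subspace $W\subseteq M$ is the closed span of the subspaces $\tau_b(W\cap M_m)$ for $b\in N$ and $m\in\bZ$.
\end{lem}
\begin{proof}
Let $W'$ be the span of these subspaces. Take any $f\in W$ and a $\rho$-partition $(U,\Lambda)$, and put $K=\Lambda+U$. It is enough to approximate $f$ by elements of $W'$ for $\|\cdot\|_\rho$.

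By Proposition \ref{PropKey}, the finite sum
\[
\sum_{y\in\Lambda}\sum_{0\leq n<h}\tau_yR_n(U)\tau_{-y}f
\]
lies in $W'$. Subtracting it from $f$ and using Lemma \ref{LemResidue} (\ref{ResRational}), we may assume that $R_n(U)\tau_{-y}f$ is a polynomial in $z$ for all $y\in\Lambda$ and $n\geq0$. Then, in the expansion of Lemma \ref{LemEstimate} (\ref{EstML}), we have
\begin{equation}\label{EqnPrincipal}
\sum_{j\geq0}f_{y,j}(z-y)^{-j-1}=\sum_{n<0}\tau_yR_n(U)\tau_{-y}f.
\end{equation}
Expand both sides as formal series in $z^{-1}$. By the binomial theorem, the left-hand side becomes $\sum_{j\geq0}z^{-j-1}\res_{y+U}(z^jf)$. The right-hand side has only terms of negative degree. Summing over $y$, we see that $R_n(K)f$ involves no negative power of $z$ for $n\geq0$. Hence
\begin{equation}\label{EqnRegular}
\sum_{j\geq0}f_{\infty,j}z^j=\sum_{n\geq0}R_n(K)f.
\end{equation}
By Proposition \ref{PropKey}, all terms on the right-hand sides of (\ref{EqnPrincipal}) and (\ref{EqnRegular}) lie in $W'$. This proves the lemma.
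\end{proof}

\begin{thm}\label{ThmBorel}
Let $V$ be a finite dimensional algebraic representation of $B$ over $E$. Then any closed $B$-stable subspace $W\subseteq\cO\otimes V$ is the closed span of the $B$-translates of $W\cap(\cL\otimes V)$.
\end{thm}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Consider $B_{r-1}$ as a subgroup of $B_r$ fixing $z$. It commutes with all $\delta_t$, so it preserves each $V_i$. Thus the map
\[
\cO_{r-1}\otimes V\to M,\qquad\varphi\otimes v\mapsto\varphi z^{m-i}\otimes v\quad(v\in V_i)
\]
is a continuous $B_{r-1}$-equivariant injection with image $M_m$, and it sends Laurent polynomials to Laurent polynomials. Apply the induction hypothesis to the inverse image of $W$. It shows that $W\cap M_m$ lies in the closed span of the $B_{r-1}$-translates of $W\cap(\cL\otimes V)$. Now the theorem follows from Lemma \ref{LemOneStep}.
\end{proof}

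Next let $V$ be a finite dimensional algebraic representation of $\GL_r$ over $E$. After twisting by a power of the determinant, we assume that $gv$ is a polynomial in the entries $g_{ij}$ for any $v\in V$. Let $\nu$ be any map from $\{1,\ldots,r\}$ to itself, and regard the $g_{ij}$ as indeterminates. For any $a\in\bZ^r$, we expand each factor of
\[
gx^a=\prod_{j=1}^r(g_{1j}x_1+\cdots+g_{rj}x_r)^{a_j}
\]
by the multinomial series in which the $\nu(j)$th summand is the leading term. Thus $g_{ij}$ occurs with nonnegative exponents unless $i=\nu(j)$. Multiplying by $gv$ and extending linearly, for any $w\in\cL\otimes V$ we obtain a formal series
\begin{equation}\label{EqnTheta}
gw=\sum_{\alpha\in\bZ^{r\times r}}\Bigl(\prod_{i,j}g_{ij}^{\alpha_{ij}}\Bigr)\Theta_{\nu,\alpha}(w),\qquad\Theta_{\nu,\alpha}(w)\in\cL\otimes V.
\end{equation}
We say that a subspace of $\cL\otimes V$ is $\Theta$-stable if it is stable under all $\Theta_{\nu,\alpha}$.

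Under the diagonal torus, $\cL\otimes V$ is the direct sum of finite dimensional eigenspaces $(\cL\otimes V)_a$ for $a\in\bZ^r$. The operator $\Theta_{\nu,\alpha}$ vanishes on $(\cL\otimes V)_a$ unless the column sums of $\alpha$ are $a_1,\ldots,a_r$. If $\nu$ is the identity and $\alpha$ is the diagonal matrix with entries $a_j$, then $\Theta_{\nu,\alpha}$ is the projection onto $(\cL\otimes V)_a$. In particular, a $\Theta$-stable subspace is spanned by eigenvectors.

\begin{thm}\label{ThmLattice}
The map $W\mapsto W\cap(\cL\otimes V)$ is an isomorphism from the lattice of closed $G$-stable subspaces of $\cO\otimes V$ to the lattice of $\Theta$-stable subspaces of $\cL\otimes V$. Its inverse sends $Z$ to the closed span of the $G$-translates of $Z$.
\end{thm}
\begin{proof}
Let $W$ be closed and $G$-stable. Since $F$ is infinite, $W\cap(\cL\otimes V)$ is spanned by eigenvectors of the diagonal torus. Let $w$ be one of them, and put $g_{\nu(j)j}=1$ for all $j$ in (\ref{EqnTheta}). Since the column sums of $\alpha$ are prescribed, we obtain a power series in the remaining entries whose coefficients are the individual $\Theta_{\nu,\alpha}(w)$. When these entries are small elements of $F$, the series converges for $\|\cdot\|_\rho$. On the dense subset where $\det(g)\neq0$, its sum is $gw\in W$. Hence its coefficients vanish in $Q_\rho$ for every $\rho$, and $W\cap(\cL\otimes V)$ is $\Theta$-stable. By Theorem \ref{ThmBorel}, the closed span of its $G$-translates is $W$.

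Conversely, let $Z$ be $\Theta$-stable and let $W$ be the closed span of its $G$-translates. Let $\pi$ be a uniformizer of $F$ and consider the affinoid
\[
A=\{x\mid|x_i|=|\pi|^{i/r}\text{ for }1\leq i\leq r\}.
\]
On $A$, any nonzero $F$-linear form has a unique term of largest absolute value. In particular $A\subseteq\tilde{\Omega}$, and Laurent expansion on $A$ defines continuous maps
\[
\pr_a:\cO\otimes V\to(\cL\otimes V)_a
\]
which extend the projections of $\cL\otimes V$ onto its eigenspaces. For any $g\in G$, let $\nu(j)$ be the index of the largest term of $gx_j$ on $A$. Then for any $w\in Z$, the series (\ref{EqnTheta}) converges to $gw$ on $A$. Thus $\pr_a(gw)$ lies in the finite dimensional space $Z\cap(\cL\otimes V)_a$. By continuity we have $\pr_a(W)\subseteq Z$ for all $a$, which implies $W\cap(\cL\otimes V)=Z$. Both maps preserve inclusions, and the theorem follows.
\end{proof}

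\begin{cor}\label{CorBundle}
Let $\cE$ be a $\GL_r$-equivariant vector bundle on $\bP^{r-1}$ over $E$, and let $\cL(\cE)$ be the space of its algebraic sections on the locus $x_1\cdots x_r\neq0$. Then $H^0(\Omega,\cE)$ is a closed $G$-stable subspace of some $\cO\otimes V$, and its closed $G$-stable subspaces correspond bijectively to the $\Theta$-stable subspaces of $\cL(\cE)$.
\end{cor}
\begin{proof}
Choose $n$ such that $\cE^\vee(n)$ is generated by global sections, and let $V$ be the dual of $H^0(\bP^{r-1},\cE^\vee(n))$. Then $\cE$ is an equivariant subbundle of $\cO_{\bP^{r-1}}(n)\otimes V$. This identifies $H^0(\Omega,\cE)$ with a closed $G$-stable subspace of $H_{-n}\otimes V$, whose intersection with $\cL\otimes V$ is $\cL(\cE)$. Now apply Theorem \ref{ThmLattice}.
\end{proof}

To identify subquotients of $\cO$ as topological representations, we need a uniform version of Theorem \ref{ThmBorel} for $V=E$.

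\begin{lem}\label{LemExpansion}
For any continuous seminorm $\|\cdot\|$ on $\cO$, there exist a continuous seminorm $\|\cdot\|'$ and a countable family of linear forms $\lambda_\iota$ on $\cO$, elements $g_\iota\in B$ and Laurent monomials $\mu_\iota$ with the following properties for any $f\in\cO$.
\begin{enumerate}
\item\label{ExpSum} We have $f=\sum_\iota\lambda_\iota(f)g_\iota\mu_\iota$ with respect to $\|\cdot\|$, and $\|\lambda_\iota(f)g_\iota\mu_\iota\|\leq\|f\|'$ for all $\iota$.
\item\label{ExpStable} Any closed $B$-stable subspace containing $f$ contains all $\lambda_\iota(f)\mu_\iota$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. We may assume $\|\cdot\|=\|\cdot\|_\rho$. Apply the induction hypothesis to the restriction of this norm to $\cO_{r-1}$. The resulting seminorm is bounded by a multiple of $\|\cdot\|_{\rho'}$ for some $\rho'\geq\rho$.

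Lemma \ref{LemEstimate} (\ref{EstML}) for a $\rho'$-partition $(U,\Lambda)$ writes $f$ as a sum of terms $\tau_y(\varphi z^n)$, where $y=0$ if $n\geq0$. Here $\varphi\in\cO_{r-1}$ depends linearly on $f$, and
\[
\|\varphi\|_{\rho'}\leq C\rho^{-2|n|}\|f\|_\sigma,\qquad\|(z-y)^n\|_\rho\leq\rho^{|n|},
\]
with $C$ and $\sigma$ independent of $f$ and $n$. Expanding each $\varphi$ by the induction hypothesis, we obtain (\ref{ExpSum}).

Let $W$ be a closed $B$-stable subspace containing $f$. Each $\varphi z^n$ equals $R_n(U)\tau_{-y}f$ or $R_n(\Lambda+U)f$, so it lies in $W$ by Proposition \ref{PropKey}. Since $\{\psi\in\cO_{r-1}\mid\psi z^n\in W\}$ is closed and $B_{r-1}$-stable, the induction hypothesis gives (\ref{ExpStable}).
\end{proof}

\begin{prop}\label{PropClosedSum}
For any closed $B$-stable subspaces $W_1,W_2\subseteq\cO$, the natural map $W_1/(W_1\cap W_2)\to\cO/W_2$ is a topological isomorphism onto a closed subspace.
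\end{prop}
\begin{proof}
Take any continuous seminorm $\|\cdot\|$ and use the notation of Lemma \ref{LemExpansion}. Let $f_1\in W_1$ and $f_2\in W_2$, and consider a term $\lambda_\iota(f_1)g_\iota\mu_\iota\in W_1$ of the expansion of $f_1$. If $\mu_\iota\in W_2$, then this term lies in $W_1\cap W_2$. Otherwise $\lambda_\iota(f_2)=0$, and the seminorm of the term is at most $\|f_1-f_2\|'$. Hence
\[
\inf_{f\in W_1\cap W_2}\|f_1-f\|\leq\inf_{f_2\in W_2}\|f_1-f_2\|'.
\]
Thus the map is a topological embedding. Its image is closed since its source is complete.
\end{proof}

\section{Carry patterns and composition factors}\label{SecCarry}

In this section, let $r\geq2$ and $V=E$. For any $a\in\bZ^r$, the integer $pc_{n+1}(a)-c_n(a)$ is the sum of the $n$th $p$-adic digits of the $a_i$. For large $n$, the integer $c_n(a)$ is the number of negative $a_i$. Hence $c(a)\in\cP_k$ whenever $x^a\in H_k$.

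Conversely, every $c\in\cP_k$ arises in this way. Indeed, its eventual value $s$ satisfies $0\leq s\leq r$. For each $n$, choose $r$ digits with sum $pc_{n+1}-c_n$, in such a way that for large $n$ the first $s$ of them are $p-1$ and the others are $0$. They define $a\in\bZ^r$ with $c_n(a)=c_n$ for large $n$, and hence for all $n$ by descending induction.

We use the following theorem of Doty \cite{Do1,Do2}. Let $a,b\in\bZ_{\geq0}^r$ have the same sum. Then $x^b$ lies in the $\GL_r(\bC)$-submodule of $\bC[x_1,\ldots,x_r]$ generated by $x^a$ if and only if each carry in the base $p$ addition of the $b_i$ is at most the corresponding carry for the $a_i$. In our notation, this condition reads $c(b)\leq c(a)$.

\begin{lem}\label{LemCarry}
Let $a,b\in\bZ^r$. Then $x^b$ lies in the smallest $\Theta$-stable subspace of $\cL$ containing $x^a$ if and only if $c_0(b)=c_0(a)$ and $c(b)\leq c(a)$.
\end{lem}
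\begin{proof}
Let $\alpha\in\bZ^{r\times r}$ have column sums $a_j$ and row sums $b_i$, and suppose $\alpha_{ij}\geq0$ for $i\neq\nu(j)$. Then $\Theta_{\nu,\alpha}(x^a)$ is $x^b$ times a product of multinomial coefficients, one for each column. By Lucas' theorem, it is nonzero if and only if the entries of each column add up without carries in $\bZ_p$, that is,
\begin{equation}\label{EqnNoCarry}
\lfloor a_j/p^n\rfloor=\sum_i\lfloor\alpha_{ij}/p^n\rfloor\quad\text{for all }j\text{ and }n.
\end{equation}
Since $\lfloor b_i/p^n\rfloor\geq\sum_j\lfloor\alpha_{ij}/p^n\rfloor$, this implies $c_n(b)\leq c_n(a)$, with equality for $n=0$. The ``only if'' part follows.

For the converse, let $I=\{i\mid a_i<0\}$. The inequality $c_n(b)\leq c_n(a)$ for large $n$ shows that at most $|I|$ of the $b_i$ are negative. Taking bijections for $\nu$, we see that $\Theta$-stable subspaces are stable under permutations of the variables. Thus we may assume $b_i\geq0$ for $i\notin I$.

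Choose $P=p^s$ larger than all $|a_i|$ and $|b_i|$. Let $a'$ and $b'$ be obtained from $a$ and $b$ by adding $P$ to the entries indexed by $I$. They have nonnegative entries and the same sum, and $a'_i<P$ for all $i$. For $n\leq s$ we have $c_n(a')-c_n(b')=c_n(a)-c_n(b)\geq0$. For $n>s$ we have $c_n(b')\leq0=c_n(a')$. By Doty's theorem, $x^{b'}$ occurs in $gx^{a'}$ for some $g\in\GL_r(\bC)$. Hence there exists a matrix $\alpha'$ of nonnegative integers with column sums $a'_j$ and row sums $b'_i$ whose columns add up without carries.

Let $\alpha$ be obtained from $\alpha'$ by subtracting $P$ from $\alpha'_{jj}$ for each $j\in I$. It has column sums $a_j$ and row sums $b_i$. Since all entries of $\alpha'$ are less than $P$, it satisfies (\ref{EqnNoCarry}). Thus $\Theta_{\mathrm{id},\alpha}(x^a)$ is a nonzero multiple of $x^b$.
\end{proof}

\begin{thm}\label{ThmCarry}
The map $S\mapsto H_k(S)$ is an isomorphism from the lattice of lower subsets of $\cP_k$ to the lattice of closed $G$-stable subspaces of $H_k$. Moreover, we have $x^a\in H_k(S)$ if and only if $c(a)\in S$.
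\end{thm}
\begin{proof}
Any $\Theta$-stable subspace of $H_k\cap\cL$ is spanned by monomials, and the carry patterns of the monomials in $H_k$ are exactly the elements of $\cP_k$. By Lemma \ref{LemCarry}, sending $S$ to the span of $\{x^a\mid c(a)\in S\}$ is an isomorphism from the lattice of lower subsets to that of $\Theta$-stable subspaces of $H_k\cap\cL$. Now the theorem follows from Theorem \ref{ThmLattice}.
\end{proof}

\begin{thm}\label{ThmJH}
Let $S'\subseteq S$ be lower subsets of $\cP_k$. Then $H_k(S)/H_k(S')$ is topologically irreducible if and only if $S\setminus S'$ consists of a single element $c$. In this case, it is topologically isomorphic to $J(c)$. The representations $J(c)$ for $c\in\cP_k$ are pairwise nonisomorphic.
\end{thm}
\begin{proof}
By Theorem \ref{ThmCarry}, the quotient is topologically irreducible if and only if $S'\neq S$ and no lower subset lies strictly between them. This holds if $S\setminus S'$ is a singleton. Conversely, if it holds, then $S=S'\cup\{c'\mid c'\leq c\}$ for every $c\in S\setminus S'$. Thus every element of $S\setminus S'$ is its greatest element, and this set is a singleton.

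Suppose $S\setminus S'=\{c\}$. Put $W_1=H_k(\{c'\mid c'\leq c\})$ and $W_2=H_k(S')$. By Theorem \ref{ThmCarry}, we have $W_1/(W_1\cap W_2)=J(c)$, and $W_1+W_2$ is dense in $H_k(S)$. Hence Proposition \ref{PropClosedSum} yields the second assertion.

Finally, suppose that there is a topological isomorphism $J(c)\to J(d)$ of representations. The inverse image of its graph is a closed $G$-stable subspace of $\cO\oplus\cO=\cO\otimes E^2$. By Theorem \ref{ThmLattice}, it is the closed span of the translates of its elements of the form $(\xi x^a,\eta x^a)$ with $\xi,\eta\in E$. For at least one of them, the image of $\xi x^a$ in $J(c)$ is nonzero. Then the image of $\eta x^a$ in $J(d)$ is also nonzero, and Theorem \ref{ThmCarry} gives $c=c(a)=d$.
\end{proof}

In particular, $H_k$ is multiplicity free: in any chain of closed $G$-stable subspaces, each $J(c)$ occurs at most once as a quotient of consecutive members.

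\begin{cor}\label{CorLength}
\begin{enumerate}
\item\label{CorSocle} The representation $H_k$ has a smallest nonzero closed $G$-stable subspace and a largest proper one.
\item\label{CorIrred} It is topologically irreducible if $(r,k)=(2,1)$, and has infinite length otherwise.
\item\label{CorContinuum} If $r\geq3$, then it has $2^{\aleph_0}$ closed $G$-stable subspaces.
\end{enumerate}
\end{cor}
\begin{proof}
Given $c_n$, the possible values of $c_{n+1}$ are the integers from $\lceil c_n/p\rceil$ to $r+\lfloor(c_n-r)/p\rfloor$. Both bounds are nondecreasing in $c_n$. Hence $\cP_k$ has a least and a greatest element, namely
\[
c^{\min}=(\lceil k/p^n\rceil)_{n\geq0},\qquad c^{\max}=(r+\lfloor(k-r)/p^n\rfloor)_{n\geq0}.
\]
This proves (\ref{CorSocle}). If $(r,k)=(2,1)$, then both are the constant sequence $1$, and $H_k$ is topologically irreducible.

Note that $(c_n,c_{n+1})$ is always allowed to be $(0,1)$, $(1,1)$, $(2,1)$ or $(2,2)$. Let $r=2$. If $k\leq0$, then $c^{\min}$ is eventually $0$. If $k\geq2$, then $c^{\max}$ is eventually $2$. In either case we can switch to the constant value $1$ at any sufficiently large index, so $\cP_k$ is infinite.

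Let $r\geq3$. Then $(c_n,c_{n+1})=(1,2)$ is also allowed, since $2p-1\leq3(p-1)$. As $c^{\min}$ is eventually $0$ or $1$, the set $\cP_k$ contains a sequence which is eventually $1$. Replacing a single term of large index by $2$, we obtain infinitely many pairwise incomparable elements. Distinct sets of these elements generate distinct lower subsets. Since $\cP_k$ is countable, this proves (\ref{CorContinuum}) and completes the proof of (\ref{CorIrred}).
\end{proof}

\begin{rmk}
Let $r=2$, so that $\Omega(\bC)=\bC\setminus F$. The set $\cP_0$ is a chain, consisting of the zero sequence and the sequences $(0,\ldots,0,1,1,\ldots)$. Hence the closed subspaces of $H_0$ which are stable under all fractional linear transformations over $F$ are $0$, the constants, and the closed spans of $\{f^{p^n}\mid f\in H_0\}$ for $n\geq0$. In contrast, the case $k=1$ says that for any nonzero rigid analytic function $f$ on $\Omega$, the functions
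\[
\frac{1}{cz+d}\,f\left(\frac{az+b}{cz+d}\right),\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G,
\]
span a dense subspace of the space of all rigid analytic functions on $\Omega$.
\end{rmk}

\begin{rmk}
Let $F=\bF_q((1/t))$ and $E=\bC$. A Hecke operator on Drinfeld modular forms is induced by a finite linear combination of elements of $G$. Thus each $H_k(S)$ meets the space of modular forms of weight $k$ and a given level in a Hecke stable subspace. For $r=2$, Hecke stable filtrations arising from representation theory were studied by B\"ockle--Gr\"af--Perkins \cite{BGP}. Theorem \ref{ThmCarry} lists, in every rank, all closed linear $G$-invariant conditions on a function of weight $k$ which can be used to cut out such subspaces.
\end{rmk}

\begin{rmk}
For a vector bundle of higher rank, Corollary \ref{CorBundle} reduces the classification to an algebraic problem independent of $F$, but we do not give a closed combinatorial list as in Theorem \ref{ThmCarry}. Such a list would include the submodule lattice of every algebraic representation $V$ of $\GL_r$, since $V$ is a closed $G$-stable subspace of $H_0\otimes V$.
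\end{rmk}

\end{document}
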